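\documentclass[reqno,11pt,a4paper]{amsart}
\allowdisplaybreaks[4]
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ul}{\underline}
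\let\kappa=\varkappa
\let\phi=\varphi
\let\rho=\varrho

\begin{document}

\title[Nonlocal geometry of S-deformable surfaces]{Nonlocal geometry of
S-deformable surfaces:\\ the universal Abelian covering and its symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Gauss--Codazzi equations of surfaces deformable with preservation of
the shape operator, we find the minimal covering in which the shadows generated
by the recursion operator lift to nonlocal symmetries, and we compute their
commutators. This solves a problem of Krasil$'$shchik and Sergyeyev. In general
position we also find all local and potential conservation laws, and prove that
the full symmetry algebra of the universal Abelian covering is an affine Lie
algebra of type $A_1^{(1)}$ extended by the polynomial vector fields on the line.
\end{abstract}
\keywords{Nonlocal conservation laws, nonlocal symmetries, universal Abelian
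covering, recursion operator, affine Lie algebra, $S$-deformable surfaces}
\subjclass[2020]{37K10, 37K30, 53A05}
\maketitle
\tableofcontents

\section{Introduction}

A surface in Euclidean three-space is called \emph{$S$-deformable} if it can be
deformed nontrivially without changing its shape operator. Such surfaces go back
to Finikoff and Gambier~\cite{fg}, and Ferapontov~\cite{evf} found a Lax pair for
their Gauss--Codazzi equations.

Krasil$'$shchik and Sergyeyev~\cite{ks} constructed for these equations an
infinite series of nonlocal conservation laws, a Hamiltonian pair and a recursion
operator. Applied repeatedly to the zero symmetry, this operator produces a
hierarchy of shadows. They asked for the minimal covering in which all these
shadows lift to symmetries, and for the commutation relations. Their paper also
leaves open which other conservation laws and symmetries exist. We know of no
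later work on these questions.

After fixing notation in Section~\ref{sec:prel}, we solve the problem
of~\cite{ks} in Section~\ref{sec:min}. The minimal covering $\cW$ is given by the
formal solution of the Lax pair at $\lambda=\infty$, and the lifted symmetries
form a twisted loop algebra~$\g$. The rest of the paper proves completeness in
general position. In Section~\ref{sec:cl} we show that after one more potential
is added to $\cW$, every conservation law becomes trivial. The resulting space
$\cU$ is therefore the universal Abelian covering~\cite{kho,kv}. The $n$th floor
of the tower $\cW$ turns out to have exactly $3n+2$ independent conservation
laws. In Section~\ref{sec:sym} we show that the algebra of \emph{all} symmetries
of $\cU$ is the affine central extension of $\RR[\lambda]\p_\lambda\ltimes\g$.
These results assume no bound on the order and no polynomiality.

Similar algebras are known to act on other equations. Julia and Nicolai~\cite{jn}
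describe an affine algebra extended by the Witt algebra for two-dimensional
reductions of gravity, and Igonin and Marvan~\cite{im} obtain half of a twisted
loop algebra for the Darboux--Egoroff system. The closest completeness result we
know concerns the Gibbons--Tsarev equation~\cite{gt}, whose Witt algebra of
nonlocal symmetries is shown to be unique in the polynomial class.

Several of our tools are borrowed. The symmetries in Section~\ref{sec:min} are
infinitesimal dressing transformations, cf.~\cite{sts}, for a splitting of
Landau--Lifshitz type, cf.~\cite{gs}. The analysis of highest derivatives in
Section~\ref{sec:cl} is in the spirit of~\cite{zs}, and the lifting of shadows in
Section~\ref{sec:sym} is Khor$'$kova's argument~\cite{kho}.

\section{Preliminaries}\label{sec:prel}

We write the equations of~\cite{evf,ks} as
\begin{equation}\label{sys}
u_y=pv,\qquad v_x=qu,\qquad
p_y=-q_x=\frac{uv+\frac12(\eta_1'q+\eta_2'p)}{\Delta},
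\end{equation}
where $\eta_1(x)$, $\eta_2(y)$ are given smooth functions and
$\Delta=\eta_1-\eta_2$. We take $u,v>0$ and let $(x,y)$ range over an open
rectangle on which $\Delta\ne0$. The infinite prolongation $\cE$ has coordinates
\[
x,\quad y,\quad u_k=D_x^ku,\quad p_k=D_x^kp,\quad v_k=D_y^kv,\quad q_k=D_y^kq,
\qquad k\ge0.
\]
Functions are smooth and depend on finitely many coordinates. The \emph{order}
of a function is the largest $k$ for which it depends on $u_k$ or $p_k$, and is
$-1$ if there is no such $k$. The \emph{co-order} is defined likewise by
$v_k,q_k$. The operator $D_x$ raises a nonnegative order by exactly one, and
$D_y$ does not raise the order. Every statement has a \emph{mirror} version,
obtained by exchanging $(x,\eta_1,u,p)$ with $(y,\eta_2,v,q)$.

For coverings we follow~\cite{kv}. A conservation law is a form
$X\dd x+Y\dd y$ with $D_yX=D_xY$, and $H^1_h$ is the space of these forms modulo
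the exact ones $\dd_hF=D_xF\,\dd x+D_yF\,\dd y$. A symmetry of a covering is a
vector field on it that kills $x,y$ and commutes with $D_x,D_y$. A shadow is a
solution $\phi=(U,P,V,Q)$ of the linearization of~\eqref{sys} in the covering.
A symmetry $S$ has the shadow $(Su,Sp,Sv,Sq)$.

Identify $\mathfrak{so}_3$ with $(\RR^3,\times)$, with standard basis
$\bi,\bj,\bk$ and scalar product $\langle\,,\rangle$. Let
$\OO=\RR[[\lambda^{-1}]]$, $\KK=\RR((\lambda^{-1}))$ and
\[
\g=\KK\lambda^{1/2}\bi\oplus\KK\lambda^{1/2}\bj\oplus\KK\bk .
\]
Let $\g_0$ consist of the series without positive powers of $\lambda$, and put
$\g_n=\lambda^{-n}\g_0$. Then $\mathfrak n=[\g_0,\g_0]$ consists of the series
with negative powers only, and $\g_0=\RR\bk\oplus\mathfrak n$.

Put $\alpha=\lambda+\eta_1$, $\beta=\lambda+\eta_2$. The vectors
$E_1=\sqrt\beta\,\bi$, $E_2=\sqrt\alpha\,\bj$, $E_3=\sqrt{\alpha\beta}\,\bk$,
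expanded at $\lambda=\infty$, form a $\KK$-basis of $\g$ that depends on $x,y$,
and
\begin{equation}\label{EE}
[E_1,E_2]=E_3,\qquad [E_2,E_3]=\alpha E_1,\qquad [E_3,E_1]=\beta E_2 .
\end{equation}
The mirror acts by $(E_1,E_2,E_3)\mapsto(-E_2,-E_1,-E_3)$. An element
$m=\sum m_iE_i$ lies in $\g_0$ if and only if all $m_i\in\lambda^{-1}\OO$. We
call $m$ \emph{polynomial} if all $m_i$ are polynomials in $\lambda$. Polynomial
elements form a subalgebra, and every $m$ splits uniquely as $m=m_-+m_+$ with
$m_-$ polynomial and $m_+\in\g_0$.

The real Lax pair of~\cite{evf} can be written as $\nabla_x=D_x-\ad A$,
$\nabla_y=D_y-\ad B$, where
\[
A=\frac{uE_2+pE_3}{\alpha},\qquad B=vB_1+qB_3,\qquad B_i=-\frac{E_i}{\beta}.
\]
System~\eqref{sys} is equivalent to $D_yA-D_xB+[A,B]=0$. The components of
$\nabla_xm$ and $\nabla_ym$ in the basis $E_i$ are, respectively,
\begin{equation}\label{nabla}
\begin{pmatrix}
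D_xm_1-um_3+pm_2\\
D_xm_2+(\frac12\eta_1'm_2-\beta pm_1)/\alpha\\
D_xm_3+(\frac12\eta_1'm_3+um_1)/\alpha
\end{pmatrix},\quad
\begin{pmatrix}
D_ym_1+(\frac12\eta_2'm_1-\alpha qm_2)/\beta\\
D_ym_2-vm_3+qm_1\\
D_ym_3+(\frac12\eta_2'm_3+vm_2)/\beta
\end{pmatrix}.
\end{equation}

Let $G$ be the simply connected group with Lie algebra $\g_0$. Its elements are
\[
\Psi=\exp(w_0\bk)\exp\bigl(w_1\lambda^{-1/2}\bi+w_2\lambda^{-1/2}\bj
+w_3\lambda^{-1}\bk+w_4\lambda^{-3/2}\bi+\cdots\bigr),\quad w_j\in\RR.
\]
If $G_n$ is the normal subgroup corresponding to $\g_n$, then $G/G_n$ has
coordinates $w_0,\dots,w_{3n-1}$. Since $A,B\in\g_0$, the equations
\begin{equation}\label{cov}
D_x\Psi=A\Psi,\qquad D_y\Psi=B\Psi
\end{equation}
define coverings $\cW_n=\cE\times G/G_n$ and $\cW=\cE\times G$. By the grading,
$\dd_hw_j$ involves only the $w_i$ with $i<j$. So $\cW$ is a tower of
one-dimensional Abelian coverings. We have $\cW_0=\cE$, and $\cW_1$ is the
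covering $\mathcal S$ of~\cite{ks}, whose variables are $s_0=w_0$, $s_1=w_2$,
$s_2=-w_1$.

For a $\g_0$-valued function $Z(x,y)$ define the vector field $\ul Z$ on the
fibres by $\ul Z\Psi=Z\Psi$. Then $[\ul Z,\ul{Z'}]=-\ul{[Z,Z']}$, and $\ul Z$
kills the functions on $\cW_n$ when $Z\in\g_n$. Let $\cF$ be the ring of smooth
functions of $x,y$. Let $\fl_n$ be the free $\cF$-module with basis
$E_i/\alpha^k$, $k>n$, and put $\fl=\fl_0$.

\begin{lemma}\label{l:gen}
The elements $E_2/\alpha$, $E_3/\alpha$ generate the Lie algebra $\fl$
over~$\cF$. Their brackets of length at most $l$ span the submodule with basis
\[
E_2/\alpha^k,\ E_3/\alpha^k\quad(2k-1\le l),\qquad E_1/\alpha^k\quad(2k\le l).
\]
At each point $(x,y)$, $\fl/\fl_n$ maps isomorphically onto $\g_0/\g_n$.
A function on an open subset of $\cW$ killed by $D_x$ and $D_y$ is locally
constant.
\end{lemma}

\begin{proof}
The first two claims follow by induction from~\eqref{EE}, because
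$\beta=\alpha-\Delta$ and $\Delta$ is invertible. The third is seen from the
leading terms in $\lambda$. If $D_xF=D_yF=0$, then $F$ has order and
co-order~$-1$. Splitting in $u,p,v,q$ shows that $F$ is killed by $\p_x$, $\p_y$
and the generators of $\fl$, hence by all vector fields on the fibre.
\end{proof}

In particular, every solution of $\nabla_xm=\nabla_ym=0$ on $\cW$ equals
$\Psi\xi\Psi^{-1}$ with a constant $\xi\in\g$.

\section{Recursion operator and the minimal covering}\label{sec:min}

For $\phi=(U,P,V,Q)$ put $A_\phi=(UE_2+PE_3)/\alpha$ and $B_\phi=VB_1+QB_3$.
Then $\phi$ is a shadow if and only if $\nabla_yA_\phi=\nabla_xB_\phi$.
Linearizing~\eqref{cov}, we see that symmetries $S$ of $\cW$ correspond to
$\g_0$-valued functions $N=S(\Psi)\Psi^{-1}$ such that
\begin{equation}\label{lift}
\nabla_xN=A_\phi,\qquad \nabla_yN=B_\phi
\end{equation}
for some $\phi$. This $\phi$ is the shadow of $S$.

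The recursion operator $\mathcal R\colon\phi\mapsto\tilde\phi$
of~\cite[Section~4]{ks} uses the variations $\dot s_i$ of $s_i$ along $\phi$. Put
\[
\sigma_1=-\dot s_1\sin s_0-\dot s_2\cos s_0,\qquad
\sigma_2=\dot s_1\cos s_0-\dot s_2\sin s_0,\qquad \sigma_3=\dot s_0 .
\]
In these variables its definition reads
\begin{gather*}
D_x\sigma_1=u\sigma_3-p\sigma_2,\qquad D_x\sigma_2=p\sigma_1+U,\qquad
D_x\sigma_3=P,\\
D_y\sigma_1=q\sigma_2-V,\qquad D_y\sigma_2=v\sigma_3-q\sigma_1,\qquad
D_y\sigma_3=-Q,\\
\tilde U=\eta_1U+\tfrac12\eta_1'\sigma_2+\Delta p\sigma_1,\qquad
\tilde V=\eta_2V-\tfrac12\eta_2'\sigma_1+\Delta q\sigma_2 .
\end{gather*}
Each application involves three constants of integration. The components
$\tilde P,\tilde Q$ are determined by $\tilde U,\tilde V$ through the
linearization of~\eqref{sys}. With $\sigma=\sum\sigma_iE_i$,
formulas~\eqref{nabla} turn the whole definition into
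\begin{equation}\label{ro}
\nabla_x\sigma=\lambda A_\phi+A_{\tilde\phi},\qquad
\nabla_y\sigma=\lambda B_\phi+B_{\tilde\phi}.
\end{equation}

\begin{proposition}\label{p:lift}
For $\xi\in\g$ the function $N_\xi=(\Psi\xi\Psi^{-1})_+$ defines a symmetry
$S_\xi$ of~$\cW$, and
\[
[S_\xi,S_{\xi'}]=S_{[\xi,\xi']}.
\]
Its shadow $\phi_\xi$ vanishes if and only if $\xi\in\g_0$. The images of
$\phi_\xi$ under $\mathcal R$ are the shadows $\phi_{-\lambda(\xi+\theta)}$,
$\theta\in\g_0$. Hence the shadows generated by $\mathcal R$ from zero are
exactly the $\phi_\xi$, and all of them lift to $\cW$.
\end{proposition}

\begin{proof}
Let $M=\Psi\xi\Psi^{-1}$ and $m=M_-$. As $\nabla_xM=0$, we have
$\nabla_xM_+=-\nabla_xm$. The left side lies in $\g_0$. By~\eqref{nabla}, the
right side is a polynomial element plus a combination of $E_2/\alpha$,
$E_3/\alpha$, so the polynomial part vanishes. Together with the mirror argument
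this gives~\eqref{lift}, with
\begin{equation}\label{shadow}
\begin{aligned}
U&=-(\tfrac12\eta_1'm_2+\Delta pm_1)|_{\lambda=-\eta_1},&
P&=-(\tfrac12\eta_1'm_3+um_1)|_{\lambda=-\eta_1},\\
V&=(\tfrac12\eta_2'm_1-\Delta qm_2)|_{\lambda=-\eta_2},&
Q&=(\tfrac12\eta_2'm_3+vm_2)|_{\lambda=-\eta_2}.
\end{aligned}
\end{equation}

Let $M'=\Psi\xi'\Psi^{-1}$. Then $S_\xi M'=[M_+,M']$, so the commutator
$[S_\xi,S_{\xi'}]$ corresponds to
\[
S_\xi N_{\xi'}-S_{\xi'}N_\xi-[N_\xi,N_{\xi'}]
=\bigl([M,M']-[M_-,M'_-]\bigr)_+=N_{[\xi,\xi']}.
\]

For $\theta\in\g_0$ we have $S_\theta\Psi=\Psi\theta$ and $\phi_\theta=0$.
Conversely, if $\phi_\xi=0$, then $m=\Psi\xi''\Psi^{-1}$ with constant $\xi''$.
For large $n$ and $\theta\in\g_n$, the element
$S_\theta m=\Psi[\theta,\xi'']\Psi^{-1}$ is polynomial and lies in $\g_0$, so it
vanishes. Thus $\xi''=0$ and $\xi\in\g_0$.

Finally, $\sigma=(\lambda N_\xi)_-$ has components independent of $\lambda$ and
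equals $\lambda N_\xi+N_{-\lambda\xi}$. So it solves~\eqref{ro} with
$\phi=\phi_\xi$, $\tilde\phi=\phi_{-\lambda\xi}$. Replacing $\xi$ by
$\xi+\theta$, where $\theta$ runs over $\g_0/\g_1$, accounts for all three
constants of integration.
\end{proof}

Suppose that all these shadows lift to symmetries in some covering over
$\mathcal S$. Then the variations $\dot s_i$ exist there at every step, so
$\mathcal R$ can be iterated inside that covering. This weaker property already
forces all of $\cW$ to be present.

\begin{proposition}\label{p:min}
Let $\mathcal C$ be a covering over $\mathcal S$ in which $\mathcal R$ can be
iterated indefinitely on the zero shadow, for any choice of constants in the
first step. Then there is a morphism $\mathcal C\to\cW$ of coverings over $\cE$,
and the pull-backs of the $w_j$ are functionally independent over $\cE$.
\end{proposition}

\begin{proof}
Let $\sigma^{(0)},\sigma^{(1)},\dots$ be the solutions of~\eqref{ro} used in
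successive steps, and put $M=\sum_{k\ge0}(-1)^k\lambda^{-k-1}\sigma^{(k)}$. The
sums $\nabla_xM$ and $\nabla_yM$ telescope to zero. The initial choices
$(\dot s_0,\dot s_1,\dot s_2)=(0,0,-1)$ and $(0,1,0)$ thus give two
$\nabla$-constant vectors $\lambda^{1/2}M$ of the form
\[
\exp(s_0\bk)\,\bi+O(\lambda^{-1/2}),\qquad \exp(s_0\bk)\,\bj+O(\lambda^{-1/2}).
\]
Their scalar products are $\OO$-valued and are killed by $D_x,D_y$. The
Gram--Schmidt process therefore gives orthonormal $\nabla$-constant vectors
$\mathbf e_1,\mathbf e_2\in\lambda^{1/2}\g_0$ with the same leading terms.

The matrix $\Psi$ with columns $\mathbf e_1,\mathbf e_2,
\mathbf e_1\times\mathbf e_2$ solves~\eqref{cov}. The matrix
$\exp(-s_0\bk)\Psi$ is orthogonal and equals $1+O(\lambda^{-1/2})$. It is fixed
by the substitution $\lambda^{1/2}\mapsto-\lambda^{1/2}$ combined with
conjugation by $\mathrm{diag}(-1,-1,1)$. So its logarithm lies in $\mathfrak n$,
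and we obtain the morphism.

Suppose that on some open set $w_j$ is a function $F$ of $w_0,\dots,w_{j-1}$ and
of the coordinates on $\cE$, with $j$ minimal. After shrinking the set, the
arguments of $F$ are independent. Then $w_j-F$ is a nonconstant local function
on $\cW$ killed by $D_x,D_y$, contrary to Lemma~\ref{l:gen}.
\end{proof}

Propositions~\ref{p:lift} and~\ref{p:min} solve the problem of~\cite{ks} for
arbitrary $\eta_1,\eta_2$.

\section{Complete list of conservation laws}\label{sec:cl}

From now on $\eta_1'\eta_2'\ne0$. A change of variables~\cite[Section~5]{ks}
then allows us to assume that
\[
\eta_1=x,\qquad \eta_2=y,\qquad \Delta=x-y .
\]
We have $D_y(u^2-\Delta p^2)=-pq=D_x(v^2+\Delta q^2)$. Let $\cU$ be $\cW$ with
the additional variable $\tau$ defined by
\[
D_x\tau=u^2-\Delta p^2,\qquad D_y\tau=v^2+\Delta q^2 .
\]
This conservation law corresponds to the Hamiltonian found
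in~\cite[Section~5]{ks}. We extend $S_\theta$, $\theta\in\g_0$, to $\cU$ by
$S_\theta\tau=0$.

In this section functions may be complex-valued. Fix a root $\rho=\sqrt\Delta$,
real or imaginary, and put
\[
z^\pm=u\pm\rho p,\qquad \kappa=\frac v\rho,\qquad \nu=\frac q{2\rho},\qquad
\delta=\frac1{4\Delta}.
\]
Then $D_x\tau=z^+z^-$, and system~\eqref{sys} becomes
\begin{equation}\label{zsys}
\begin{gathered}
D_yz^\pm=\pm(\kappa z^\pm+\nu),\qquad D_x\kappa=\nu(z^++z^-)-2\delta\kappa,\\
D_x\nu=-\delta\kappa(z^++z^-)-2\delta^2(z^+-z^-)-4\delta\nu .
\end{gathered}
\end{equation}
We first need information on the operator $D_y$ alone.

\begin{lemma}\label{l:key}
Let $F$ be a function on $\cU$.
\begin{enumerate}
\item[(a)] If $D_yF=c(x)D_x\kappa$, then $c=0$ and $F$ depends on $x$ only.
\item[(b)] If $D_yF=c\kappa F$ with a constant $c\ne0$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin variables $t_0,t_1$ and extend $D_y$ by
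\[
D_yt_0=|\Delta|^{-1/2}v,\qquad
D_yt_1=D_x(|\Delta|^{-1/2}v)=|\Delta|^{-1/2}\Bigl(uq-\frac{v}{2\Delta}\Bigr).
\]
The right sides are constant multiples of $\kappa$ and $D_x\kappa$. So it
suffices to show that on the extended space $D_yF=0$ implies $F=F(x)$.

We construct coordinates adapted to $D_y$. Consider $m=\sum m_iE_i$, where
$m_i=\sum_{k\ge0}m_i^{(k)}\alpha^k$ are now power series in $\alpha$.
By~\eqref{nabla}, the equation $\nabla_xm=0$ means
\begin{align*}
(k+1)m_1^{(k+1)}&=-D_xm_1^{(k)}+um_3^{(k)}-pm_2^{(k)},\\
(k+\tfrac12)m_2^{(k)}&=-D_xm_2^{(k-1)}+p\bigl(m_1^{(k-1)}-\Delta m_1^{(k)}\bigr),\\
(k+\tfrac12)m_3^{(k)}&=-D_xm_3^{(k-1)}-um_1^{(k)} .
\end{align*}
There is exactly one solution for each $m_1^{(0)}$. Take
$m_1^{(0)}=|\Delta|^{-1/2}$. Then $\nabla_ym$ solves the same equation with zero
initial term, so $\nabla_ym=0$.

Put $\varepsilon=-\sgn\Delta$ and $\mu=|\Delta|^{1/2}(1-\alpha/\Delta)^{1/2}$, so
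that $\mu^2=\varepsilon\beta$. Let
$(\zeta_1,\zeta_2,\zeta_3)=(\mu m_1,m_2,\mu m_3)$. The series
$\langle m,m\rangle$ is killed by $D_x$ and has constant term $\varepsilon$. As
$D_x\alpha=1$, it equals $\varepsilon$. Hence
\[
\zeta_1=(1-\varepsilon\alpha\zeta_2^2-\alpha\zeta_3^2)^{1/2}.
\]
By induction, $m_1^{(k)}$ has order less than $k$, while $\zeta_2^{(k)}$ and
$\zeta_3^{(k)}$ equal $p_k$ and $u_k$ times nonvanishing functions of $x,y$, plus
terms of lower order. Also $\zeta_3^{(0)}=-2u$. We may therefore use
$\zeta_2^{(k)},\zeta_3^{(k)}$ as coordinates in place of $p_k,u_k$.

The equation $\nabla_ym=0$ gives $D_y\zeta_2=(v\zeta_3-q\zeta_1)/\mu$ and
$D_y\zeta_3=-\varepsilon v\zeta_2/\mu$. So in the new coordinates
\begin{equation}\label{Dy}
\begin{gathered}
D_y=\p_y+\sum_{k\ge0}(v_{k+1}\p_{v_k}+q_{k+1}\p_{q_k})
+(v^2+\Delta q^2)\p_\tau+v\Lambda_1+q\Lambda_3,\\
\Lambda_i=\ul{B_i}+|\Delta|^{-1/2}\sum_{k\ge0}\binom{2k}{k}(4\Delta)^{-k}
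\Lambda_{i,k}.
\end{gathered}
\end{equation}
The fields $\Lambda_{i,k}$ do not depend on $y$. Their only nonzero components
are
\begin{gather*}
\Lambda_{1,k}\zeta_2=\alpha^k\zeta_3,\qquad
\Lambda_{1,k}\zeta_3=-\varepsilon\alpha^k\zeta_2,\qquad
\Lambda_{3,k}\zeta_2=-\alpha^k\zeta_1,\\
\Lambda_{1,0}t_0=1,\qquad \Lambda_{1,1}t_1=-1,\qquad
\Lambda_{3,0}t_1=-\tfrac12\zeta_3^{(0)}.
\end{gather*}

Let $D_yF=0$. Then $F$ has co-order $-1$, and splitting in $v,q$ gives
$\p_\tau F=\p_yF=\Lambda_iF=0$. Now $\ul{B_i}F$ is a polynomial in $y$, and the
functions $y^j$, $|\Delta|^{-1/2}\Delta^{-k}$ of $y$ are linearly independent.
Hence $\ul{B_i}F=0$ and $\Lambda_{i,k}F=0$ for all $k$. By the mirror of
Lemma~\ref{l:gen}, $F$ does not depend on the $w_j$.

Let $F$ have order at most $n$. The $2n+4$ fields
\[
\Lambda_{1,0},\quad\Lambda_{1,1},\quad\Lambda_{3,k},\quad
[\Lambda_{1,0},\Lambda_{3,k}],\qquad 0\le k\le n,
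\]
kill $F$. They act on the $2n+4$ variables
$t_0,t_1,\zeta_2^{(k)},\zeta_3^{(k)}$, $k\le n$, with polynomial coefficients.
At $\zeta_2=\zeta_3=0$ they are the coordinate fields up to sign. So they are
independent on a dense set, and $F=F(x)$.
\end{proof}

\begin{proposition}\label{p:H1}
Every conservation law on $\cU$ is exact.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:H1} (Part I)]
We use the coordinates $z_k^\pm=D_x^kz^\pm$ and write
$\p_k^\pm=\p/\p z_k^\pm$. For imaginary $\rho$ these are Wirtinger derivatives.
By~\eqref{zsys} and the Leibniz rule,
$\p_k^\pm D_yF=(D_y\pm\kappa)\p_k^\pm F$ for $F$ of order at most~$k$, and
\begin{equation}\label{Gamma}
\p_{k-1}^\pm D_yz_k^\pm=\pm kD_x\kappa+\Gamma^\pm,\qquad
\Gamma^\pm=\pm(\nu z^\pm+\p_0^\pm D_x\nu),\qquad k\ge1.
\end{equation}
Note that $\Gamma^+-\Gamma^-=D_x\kappa$.

Let $\omega=X\dd x+Y\dd y$ be a conservation law, with $X$ of order at most $n$
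and $Y$ of co-order at most $n'$, where $n,n'\ge0$. Then $Y$ has order less than
$n$, and $X$ has co-order less than $n'$. We argue by induction on $n+n'$.

For the induction step we may assume, by the mirror symmetry, that $n\ge1$.
Differentiating $D_yX=D_xY$ gives
\begin{equation}\label{top}
(D_y\pm\kappa)\p_n^\pm X=\p_{n-1}^\pm Y .
\end{equation}
Differentiating again gives $(D_y\pm2\kappa)(\p_n^\pm)^2X=0$ and
$D_y\p_n^+\p_n^-X=0$. By Lemma~\ref{l:key},
$\p_n^\pm X=h(x)z_n^\mp+X^\pm$ with $X^\pm$ of order less than $n$. Applying
$\p_{n-1}^\mp$ to~\eqref{top}, we get
\[
D_y\p_{n-1}^\mp X^\pm+h(\mp nD_x\kappa+\Gamma^\mp)=\p_{n-1}^+\p_{n-1}^-Y .
\]
The difference of these two equations is
\[
D_yg=(2n+1)hD_x\kappa,\qquad g=\p_{n-1}^-X^+-\p_{n-1}^+X^- .
\]
So $h=0$ and $g=g(x)$. There is thus a function $F$ of order less than $n$ and
co-order less than $n'$ with $\p_{n-1}^+F=X^+-gz_{n-1}^-$ and
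$\p_{n-1}^-F=X^-$. Subtracting $\dd_hF$ and using~\eqref{top}, we reach
\[
X=gz_n^+z_{n-1}^-+X',\qquad Y=g\psi z_{n-1}^++Y',\qquad
\psi=(D_y+\kappa)z_{n-1}^- .
\]
Here $X'$ has order at most $n-1$, and $Y',\psi$ have order at most $n-2$. The
equation $D_yX=D_xY$ now reads
\[
gz_{n-1}^-(D_y-\kappa)z_n^+-z_{n-1}^+D_x(g\psi)+D_yX'=D_xY' .
\]
Apply $\p_{n-1}^+\p_{n-1}^-$. By~\eqref{Gamma}, the first two terms give
$g(nD_x\kappa+\Gamma^+)$ and $g((n-1)D_x\kappa-\Gamma^-)$. For $n=1$ they give in
addition $g\nu z^-$ and $-g\nu z^-$, which cancel. Hence
\[
2ngD_x\kappa+D_y\p_{n-1}^+\p_{n-1}^-X'=
\begin{cases}0,&n\ge2,\\ \p_\tau Y,&n=1.\end{cases}
\]
The conservation law $\p_\tau\omega$ is exact by the induction hypothesis, so
$\p_\tau Y$ lies in the image of $D_y$. Lemma~\ref{l:key} gives $g=0$, and then
$\omega$ is exact by the induction hypothesis.

It remains to treat $n=n'=0$. Again $(\p_0^\pm)^2X=0$. Together with the mirror
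statement this gives
\begin{equation}\label{normal}
\begin{aligned}
X&=h_1z^+z^-+X_0,& X_0&=a_0+a_+z^++a_-z^-,\\
Y&=h_2(v^2+\Delta q^2)+Y_0,& Y_0&=b_0+b_1\kappa+b_2\nu,
\end{aligned}
\end{equation}
with coefficients depending on $x,y,w_j,\tau$. The terms with $z^+z^-$ in
$D_yX=D_xY$ give $D_yh_1=\p_\tau Y$, and likewise $D_xh_2=\p_\tau X$.

Subtracting $\dd_h\int h_1\dd\tau$, we make $h_1=0$. Then $\p_\tau Y=0$, so
$D_y\p_\tau X=0$. By Lemma~\ref{l:key} and its mirror,
$D_xh_2=\p_\tau X=g'(x)$ for some function $g$, and $h_2-g(x)$ depends on $y$
only. Now subtract $\dd_h(g\tau)$. We arrive at~\eqref{normal} with
\[
h_1=h_1(x),\qquad h_2=h_2(y),\qquad a_0,a_\pm,b_0,b_1,b_2\in\cM_n
\]
for some $n\ge1$, where $\cM_n$ is the space of functions of
$x,y,w_0,\dots,w_{3n-1}$. The proof continues after Lemma~\ref{l:DG}.
\end{proof}

Put $T_\pm=(E_2\pm E_3/\rho)/(2\alpha)$, so that $A=z^+T_++z^-T_-$. We
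complexify $\cF$ and~$\fl$.

\begin{lemma}\label{l:DG}
There is an $\cF$-linear map $\gamma\colon\fl\to\cM_n$ with
$\gamma(T_\pm)=a_\pm$ and
\begin{equation}\label{cocycle}
\ul Z\gamma(Z')-\ul{Z'}\gamma(Z)=-\gamma([Z,Z']),\qquad
\p_x\gamma(Z)-\ul Za_0=\gamma(\p_xZ).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:DG}]
Consider the following first-order operators on $\bigcup_k\cM_k$:
\[
L=\p_x+a_0,\qquad R_\pm=\ul{T_\pm}+a_\pm,\qquad H=\rho\ul{B_1}+b_1,\qquad
K=2\rho\ul{B_3}+b_2 .
\]
Put $e=h_1-h_2$. The equation $D_yX=D_xY$ says that
\[
[D_y+Y_0,D_x+X_0]=epq=e\nu(z^+-z^-).
\]
Use~\eqref{zsys} and collect the coefficients of $\kappa z^\pm$, $\nu z^\pm$,
$\kappa$, $\nu$. This gives
\begin{align*}
[H,R_\pm]&=\mp R_\pm-\delta K,& [K,R_\pm]&=H\pm e,\\
[H,L]&=-2\delta H,& [K,L]&=R_--R_+-4\delta K .
\end{align*}
Let $C_j=(\ad R_+)^jR_-$ and $C'=[L,R_+]$. The Jacobi identity and
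$\delta_x=-4\delta^2$ give successively
\begin{align*}
[H,C_1]&=2\delta e,& [K,C_1]&=R_++R_-,\\
[H,C_2]&=-C_2-\delta(R_++R_-),& [K,C_2]&=C_1+2\delta e,\\
[H,C_3]&=-2C_3-2\delta C_1-2\delta^2e,& [K,C_3]&=-\delta(R_++R_-),\\
[H,C']&=-C'+\delta(R_++R_-)+2\delta^2K,& [K,C']&=e_x-C_1-2\delta H-4\delta e .
\end{align*}
So $r=C_3+\delta C_1$ and $r'=C'+C_2+2\delta R_+$ satisfy
\begin{equation}\label{defect}
[H,r]=-2r,\qquad [K,r]=0,\qquad [H,r']=-r',\qquad [K,r']=e_x .
\end{equation}
On the other hand, $\langle T_+,T_+\rangle=\delta$ and
$\langle T_+,T_-\rangle=\frac1{2\alpha}-\delta$. Hence
\begin{gather*}
(\ad T_+)^3=-\delta\ad T_+,\qquad
(\ad T_+)^2T_-=\frac{T_+}{2\alpha}-\delta(T_++T_-).
\end{gather*}
Also $\p_xT_+=-\frac{1}{2\alpha}T_+-\delta(T_+-T_-)$. Therefore the vector field
parts of $r$ and $r'$ vanish, that is, $r,r'\in\cM_n$.

Suppose that $F\in\cM_n$ satisfies $\rho\ul{B_1}F=cF$ and $\ul{B_3}F=0$ with a
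constant $c\ne0$. Then all commutators in the algebra generated by $B_1,B_3$
kill $F$. By the mirror of Lemma~\ref{l:gen}, they span $\mathfrak n$ modulo
$\g_n$. As $B_1\in\mathfrak n$, we get $F=0$. By~\eqref{defect} this applies to
$r$ and to $S_\theta r'$ for all $\theta\in\g_0$. So $r=0$ and $r'\in\cF$,
whence $r'=-\rho\ul{B_1}r'=0$. Changing the sign of $\rho$ exchanges $R_+$ and
$R_-$. We conclude that the Lie algebra $\hat\fl$ generated over $\cF$ by $R_\pm$
is stable under $\ad L$, and that
\[
(\ad R_\pm)^3R_\mp=-\delta[R_\pm,R_\mp].
\]
These are the Dolan--Grady relations of the Onsager algebra, see~\cite{dr}.

Filter $\hat\fl$ by the length of brackets. In the associated graded algebra
the Serre relations $(\ad R_\pm)^3R_\mp=0$ hold. The Lie algebra defined by two
generators and these relations is the positive part of
$A_1^{(1)}$~\cite[Theorems~7.4 and~9.11]{kac}. Its component of degree $l$ has
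dimension $2$ for odd $l$ and $1$ for even $l$. So the $l$th term of the
filtration is spanned by as many elements as the rank of the free module in
Lemma~\ref{l:gen}, and passing to vector field parts maps it onto that module.
This map is therefore bijective. Thus $\hat\fl$ consists of the operators
$\ul Z+\gamma(Z)$, $Z\in\fl$, for a well-defined $\gamma$.
Equations~\eqref{cocycle} express that $\hat\fl$ is closed under commutators and
under $\ad L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:H1} (Part II)]
For $Z=\sum Z_iE_i\in\fl$ put $\chi(Z)=\rho Z_2|_{\lambda=-y}$. By~\eqref{EE},
$\chi$ vanishes on commutators, and $\chi(\p_xZ)=\p_x\chi(Z)$. So $\chi$
satisfies~\eqref{cocycle} with $a_0=0$.

Since $\fl_n$ kills $\cM_n$, the map $\gamma$ vanishes on $[\fl_n,\fl_n]$.
By~\eqref{EE}, this commutant contains $E_1/\alpha^k$, $\beta E_2/\alpha^k$ and
$E_3/\alpha^k$ for $k\ge2n+2$, and hence contains $\fl_{2n+1}\cap\ker\chi$.
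Thus $\gamma=c\chi$ on $\fl_{2n+1}$ for some $c\in\cM_n$. Take in~\eqref{cocycle}
an element $Z\in\fl_{2n+1}$ with $\chi(Z)=1$. We find $\p_xc=0$ and
$\ul{Z'}c=0$ for all $Z'$, so $c=c(y)$.

The map $\gamma-c\chi$ satisfies~\eqref{cocycle} and factors through
$\fl/\fl_{2n+1}$. For fixed $y$ it therefore defines, together with $a_0\dd x$,
a closed $1$-form in the variables $x,w_0,\dots,w_{6n+2}$. By the Poincar\'e
lemma this form has a potential $F\in\cM_{2n+1}$. Since $\chi(A)=u/\rho$, after
subtracting $\dd_hF$ we have
\[
X=h_1z^+z^-+cu/\rho,
\]
while $Y$ keeps the form~\eqref{normal}.

Now $D_xS_\theta Y=D_yS_\theta X=0$ for $\theta\in\g_0$. By the mirror of
Lemma~\ref{l:key}, $S_\theta Y$ depends on $y$ only, so $b_1,b_2\in\cF$. The
coefficients of $pq$ and $pv$ in $D_yX=D_xY$ then give $h_1=h_2$ and $c=0$. So
$h_1$ is constant and $\omega-h_1\dd_h\tau=Y_0\dd y$ with $D_xY_0=0$. Hence
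$Y_0$ depends on $y$ only, and $\omega$ is exact.
\end{proof}

\begin{corollary}\label{c:cl}
For all $n\ge0$ we have $\dim H^1_h(\cW_n)=3n+2$. In particular, modulo exact
forms, every local conservation law of~\eqref{sys} is a linear combination of
\[
p\,\dd x-q\,\dd y,\qquad (u^2-\Delta p^2)\dd x+(v^2+\Delta q^2)\dd y .
\]
\end{corollary}

\begin{proof}
A conservation law on $\cW_n$ equals $\dd_hF$ on $\cU$. The functions $\p_\tau F$
and $S_\theta F$, $\theta\in\g_n$, are killed by $D_x,D_y$ and so are constant.
They define a character of the Lie algebra $\g_n\oplus\RR$, which vanishes if and
only if $F$ is a function on $\cW_n$.

Every character occurs. Indeed, a character of $\g_n$ integrates to a
homomorphism $\ell\colon G_n\to\RR$. The bundle $G\to G/G_n$ is trivial, so there
is a function $F$ on $G$ with $F(\Psi g)=F(\Psi)+\ell(g)$ for $g\in G_n$. Then
$\dd_h(F+c\tau)$, $c\in\RR$, is a form on $\cW_n$. Finally,
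$[\g_n,\g_n]=\lambda^{-2n}\mathfrak n$ has codimension $3n+1$ in $\g_n$.
\end{proof}

By Proposition~\ref{p:H1}, the potentials of any tower of Abelian coverings over
$\cE$ can be realized, one after another, as functions on $\cU$. So $\cU$ is the
universal Abelian covering. All potential conservation laws of all
levels~\cite{kp}, including the series of~\cite{ks}, pull back to differentials of
functions on $\cU$.

\section{Complete algebra of nonlocal symmetries}\label{sec:sym}

Let $\mathfrak a=\RR[\lambda]\p_\lambda\ltimes\g$. For
$\Xi=f\p_\lambda+\xi\in\mathfrak a$ put
\[
M_\Xi=\Psi\xi\Psi^{-1}-f\bigl((\p_\lambda\Psi)\Psi^{-1}-A-B\bigr),\qquad
N_\Xi=(M_\Xi)_+ .
\]
The operator $\p_\lambda-\p_x-\p_y$ kills $\alpha,\beta,E_i$. Therefore
\[
\nabla_xM_\Xi=f(D_x+D_y-\p_\lambda)A=fA_{\phi^*},\qquad
\phi^*=(D_x+D_y)(u,p,v,q),
\]
and similarly $\nabla_yM_\Xi=fB_{\phi^*}$. As in Proposition~\ref{p:lift}, it
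follows that $N_\Xi$ defines a symmetry $S_\Xi$ of $\cW$. We denote its shadow by
$\phi_\Xi$.

If a symmetry $S$ corresponds to $N$ and $\theta\in\g_0$, then $[S_\theta,S]$
corresponds to $S_\theta N$. Since $S_\theta M_\Xi=M_{[\theta,\Xi]}$, we obtain
\begin{equation}\label{equiv}
[S_\theta,S_\Xi]=S_{[\theta,\Xi]},\qquad\theta\in\g_0 .
\end{equation}
Below, $\res$ denotes the coefficient of $\lambda^{-1}$.

\begin{proposition}\label{p:sym}
\leavevmode
\begin{enumerate}
\item[(a)] Every shadow in $\cU$ equals $\phi_\Xi$ for some $\Xi\in\mathfrak a$.
\item[(b)] The map $\Xi\mapsto S_\Xi$ is an isomorphism of $\mathfrak a$ onto the
Lie algebra $\sym\cW$ of all symmetries of $\cW$.
\item[(c)] The fields $S_\Xi$ can be extended to $\cU$ so that
$\sym\cU=\{S_\Xi+c\,\p_\tau\}$, the field $\p_\tau$ is central, and for
$\Xi=f\p_\lambda+\xi$, $\Xi'=f'\p_\lambda+\xi'$
\[
[S_\Xi,S_{\Xi'}]=S_{[\Xi,\Xi']}+2\res\langle\p_\lambda\xi,\xi'\rangle\,\p_\tau .
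\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:sym} (Part I)]
Every shadow in $\cU$ lifts to a symmetry. Indeed, if $S$ is already defined on
$\cE$ and on $w_0,\dots,w_{j-1}$, then $S(\dd_hw_j)$ is a conservation law. By
Proposition~\ref{p:H1} it has a potential, which we take for $Sw_j$. The same
applies to $\tau$.

Let $S$ be any symmetry of $\cU$, with shadow $\phi$ and $N=S(\Psi)\Psi^{-1}$.
We shall show that $N=N_\Xi$ for some $\Xi\in\mathfrak a$. Choose $n$ such that
$\phi$ does not depend on $w_j$ for $j\ge3n$. For $\theta\in\g_n$,
equations~\eqref{lift} show that $S_\theta N$ is $\nabla$-constant. Hence
\[
S_\theta N=\Psi\,\mathcal T(\theta)\,\Psi^{-1},\qquad \mathcal T(\theta)\in\g_0 .
\]
The identity $[S_\theta,S_{\theta'}]=S_{[\theta,\theta']}$ shows that
$\mathcal T\colon\g_n\to\g$ is a derivation. It is continuous in the
$\lambda^{-1}$-adic topology, because each coefficient of $N$ depends on finitely
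many $w_j$.

We determine $\mathcal T$ by the usual centroid argument, cf.~\cite{block}. For
$a\in\OO$ let $\mathcal T_a\theta=\mathcal T(a\theta)-a\mathcal T\theta$. Then
$\mathcal T_a[\theta,\theta']=[\mathcal T_a\theta,\theta']$. Taking
$\theta'=\theta$ gives $\mathcal T_a\theta\in\KK\theta$. By additivity,
$\mathcal T_a$ is multiplication by an element $d(a)\in\KK$. The map $d$ is a
continuous derivation, so $d=-f\p_\lambda$ with $f\in\KK$. Now
$\mathcal T+f\p_\lambda$ is $\OO$-linear and extends to a derivation of the
three-dimensional simple $\KK$-algebra $\g$. It is therefore inner, and
\[
\mathcal T\theta=[\theta,\xi]-f\p_\lambda\theta,\qquad \xi\in\g .
\]

It follows that
\[
N'=N-\Psi\xi\Psi^{-1}+f(\p_\lambda\Psi)\Psi^{-1}
\]
is killed by all $S_\theta$, $\theta\in\g_n$. Moreover, induction on the powers
of $\lambda$ in~\eqref{lift} shows that the order and co-order of every
coefficient of $N$ are bounded by those of $\phi$. So all coefficients of $N'$
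depend on one and the same finite set of coordinates, and
\begin{equation}\label{Nprime}
\nabla_yN'=B_\phi+f\p_\lambda B .
\end{equation}
The proof continues after Lemma~\ref{l:rat}.
\end{proof}

Let $\mathfrak q$ be the space of $m=\sum m_iE_i$ whose components are
polynomials in $\lambda,\alpha^{-1},\beta^{-1}$ with coefficients in
$C^\infty(\cU)$. It is a Lie algebra, stable under all vector fields on $\cU$
and under $\nabla_y$.

\begin{lemma}\label{l:rat}
The series $f$ is a polynomial in $\lambda$, and $N'\in\mathfrak q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:rat}]
We use the coordinates of~\eqref{Dy} and write $\equiv$ for congruence
modulo~$\mathfrak q$. Differentiating~\eqref{Nprime} gives
$\nabla_y\p_{v_{k+1}}N'+\p_{v_k}N'\equiv0$. By descending induction,
$\p_{v_k}N'\equiv0$ for all $k\ge0$, and likewise $\p_{q_k}N'\equiv0$.
Differentiating in $v,q$, we can now split~\eqref{Nprime} into
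\[
\p_\tau N'\equiv0,\qquad \p_yN'\equiv0,\qquad
\Lambda_iN'-[B_i,N']\equiv f\p_\lambda B_i,\quad i=1,3 .
\]
Let $\vartheta=-\Delta\p_y$, and apply to the last congruence the operator
\[
\mathcal D=\prod_{j=0}^{l}(\vartheta-j)(\vartheta+j+\tfrac12).
\]
Modulo $\mathfrak q$ it acts only on $B_i$ and on the coefficients of
$\Lambda_i$, since $\p_yN'\equiv0$. It kills $\Delta^j$ and
$|\Delta|^{-1/2}\Delta^{-j}$ for $0\le j\le l$. As $N'$ depends on a finite set
of coordinates, the term $\Lambda_iN'$ disappears for large $l$.

The vectors $B_i$ depend on $y$ only through the factor
$\beta^{-1/2}=(\alpha-\Delta)^{-1/2}$. On functions homogeneous of degree $-1/2$
in $\alpha,\Delta$ we have $\vartheta=\Delta\p_\Delta$ and
$\vartheta+\frac12=-\alpha\p_\alpha$. Hence
\[
\mathcal D\beta^{-1/2}=(-\alpha\Delta)^{l+1}\p_\alpha^{l+1}\p_\Delta^{l+1}
\beta^{-1/2}.
\]
So $\mathcal DB_i$ is a nonzero constant times $\Delta^{l+1}\pi E_i$, where
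$\pi=\alpha^{l+1}\beta^{-2l-3}$. We obtain
\begin{equation}\label{last}
[N',\pi E_i]\equiv f\p_\lambda(\pi E_i),\qquad i=1,3 .
\end{equation}
The left side has no $E_i$-component. Comparing these components, we find that
\[
f\Bigl(\frac{\p_\lambda\pi}{\pi}+\frac1{2\beta}\Bigr)\quad\text{and}\quad
f\Bigl(\frac{\p_\lambda\pi}{\pi}+\frac1{2\beta}+\frac1{2\alpha}\Bigr)
\]
are polynomials in $\lambda,\alpha^{-1},\beta^{-1}$. So is their difference
$f/(2\alpha)$. Thus $f$ is rational, with finite poles at most at $-x$ and $-y$.
Since $f$ does not depend on $x,y$, it is a polynomial. Now~\eqref{last} gives
$[N',E_1]\equiv[N',E_3]\equiv0$, and $N'\equiv0$ by~\eqref{EE}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sym} (Part II)]
By the lemma, $\Xi=f\p_\lambda+\xi$ lies in $\mathfrak a$ and $m=N-M_\Xi$ lies in
$\mathfrak q$. The components of $\nabla_xm=A_\phi-fA_{\phi^*}$ have at most
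simple poles at $\alpha=0$. Suppose that $m_i=c_i\alpha^{-k}+O(\alpha^{1-k})$
with $k\ge1$. By~\eqref{nabla}, the coefficient of $\alpha^{-k-1}$ in
$\nabla_xm$ has components
\[
-kc_1,\qquad (\tfrac12-k)c_2+\Delta pc_1,\qquad (\tfrac12-k)c_3+uc_1 ,
\]
so all $c_i$ vanish. Thus $m$ has no pole at $\alpha=0$, and likewise none at
$\beta=0$. So $m$ is polynomial, and $N=N_+=N_\Xi$. This proves~(a).

Every symmetry of $\cW$ extends to $\tau$ by Proposition~\ref{p:H1}, so the map
in~(b) is onto. No nonzero element of $\mathfrak a$ commutes with a subalgebra
$\g_n$, and $[\g_n,\Xi]\subset\g_0$ for large $n$. So~\eqref{equiv} shows that
the map is injective. Write $[S_\Xi,S_{\Xi'}]=S_{\Xi''}$. For large $n$ and
$\theta\in\g_n$, the Jacobi identity and~\eqref{equiv} give
$[\theta,\Xi'']=[\theta,[\Xi,\Xi']]$. Hence $\Xi''=[\Xi,\Xi']$, which proves~(b).

We have shown that $\sym\cU$ is an extension of $\mathfrak a$ by the ideal
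$\RR\p_\tau$. It is central, because $[\mathfrak a,\mathfrak a]=\mathfrak a$. To
identify it, note that
\[
\langle\p_\lambda A,m\rangle=-\frac{um_2-\Delta pm_3}{2\alpha}\qquad
\text{for all } m\in\g .
\]
With $M=\Psi\xi\Psi^{-1}$, formulas~\eqref{shadow} then give
\[
S_\xi D_x\tau=2uU-2\Delta pP=2\res\langle\p_\lambda A,M\rangle
=2D_x\res\langle\Psi^{-1}\p_\lambda\Psi,\xi\rangle .
\]
The mirror identity also holds, so we may put
\[
S_\xi\tau=2\res\langle\Psi^{-1}\p_\lambda\Psi,\xi\rangle .
\]
This vanishes for $\xi\in\g_0$. For $\theta\in\g_0$ we have
$S_\theta(\Psi^{-1}\p_\lambda\Psi)=\p_\lambda\theta
+[\Psi^{-1}\p_\lambda\Psi,\theta]$, which gives the formula in~(c) on
$\g_0\times\g$.

The difference of the two sides of that formula is thus a $2$-cocycle $c$ on $\g$
with $c(\g_0,\g)=0$. Given $\xi'$, choose $n$ with $[\g_n,\xi']\subset\g_0$. The
cocycle identity gives $c([\g_n,\g],\xi')=0$. Since $[\g_n,\g]=\g$, we get $c=0$.

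The cocycle $\res\langle\p_\lambda\xi,\xi'\rangle$ is invariant under
$f\p_\lambda$. By the Jacobi identity, the central term of
$[S_{f\p_\lambda},S_\xi]$ therefore vanishes for $\xi\in[\g,\g]=\g$. Finally,
let $\mathbf L_k$, $k\ge-1$, be extensions of $S_{\lambda^{k+1}\p_\lambda}$.
Normalize them by $[\mathbf L_0,\mathbf L_k]=k\mathbf L_k$ for $k\ne0$ and by
$[\mathbf L_{-1},\mathbf L_1]=2\mathbf L_0$. For $k+l\ne0$ the commutator
$[\mathbf L_k,\mathbf L_l]$ lies in the eigenspace of $\ad\mathbf L_0$ with
eigenvalue $k+l$, so it has no central term. This proves~(c).
\end{proof}

Explicitly, let $\mathbf I_r,\mathbf J_r,\mathbf K_m$ be the symmetries
corresponding to $\lambda^r\bi,\lambda^r\bj,\lambda^m\bk$, where
$r\in\mathbb Z+\frac12$ and $m\in\mathbb Z$. Then
\begin{gather*}
[\mathbf I_r,\mathbf J_s]=\mathbf K_{r+s},\qquad
[\mathbf J_r,\mathbf K_m]=\mathbf I_{r+m},\qquad
[\mathbf K_m,\mathbf I_r]=\mathbf J_{r+m},\\
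[\mathbf I_r,\mathbf I_s]=[\mathbf J_r,\mathbf J_s]=2r\delta_{r+s,0}\,\p_\tau,
\qquad [\mathbf K_m,\mathbf K_n]=2m\delta_{m+n,0}\,\p_\tau,\\
[\mathbf L_k,\mathbf I_r]=r\mathbf I_{r+k},\qquad
[\mathbf L_k,\mathbf J_r]=r\mathbf J_{r+k},\qquad
[\mathbf L_k,\mathbf K_m]=m\mathbf K_{m+k},\\
[\mathbf L_k,\mathbf L_l]=(l-k)\mathbf L_{k+l}.
\end{gather*}
On the minimal covering $\cW$ the same relations hold with $\p_\tau$ omitted.

\begin{corollary}
The local symmetries of~\eqref{sys} of all orders form a two-dimensional space.
It is spanned by the evolutionary forms of
\[
\p_x+\p_y\qquad\text{and}\qquad
x\p_x+y\p_y-\tfrac12u\p_u-\tfrac12v\p_v-p\p_p-q\p_q .
\]
\end{corollary}

\begin{proof}
By~\eqref{equiv} and Proposition~\ref{p:lift}, $\phi_\Xi$ is local if and only
if $[\g_0,\Xi]\subset\g_0$. Suppose that the top homogeneous component
$c\lambda^{d+1}\p_\lambda+\lambda^d\mathbf a$ of such a $\Xi$ has degree $d>0$.
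Its bracket with $\bk$ shows that $\mathbf a\in\RR\bk$, so $d$ is an integer. Its
bracket with $\lambda^{-1/2}\bi$ then gives $c=0$ and $\mathbf a=0$, a
contradiction. So $\Xi\in\g_0+\RR\p_\lambda+\RR\lambda\p_\lambda$, and the last
two summands give the stated symmetries.
\end{proof}

\begin{remark}
The proofs in Sections~\ref{sec:cl} and~\ref{sec:sym} use $\eta_1'\eta_2'\ne0$,
and no completeness is claimed when one of the $\eta_i$ is constant. Nor is it
claimed for coverings that are not towers of Abelian ones, such as the Lax pair
at a finite value of~$\lambda$.
\end{remark}

\end{document}
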